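\documentclass[a4paper,reqno,11pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\wD}{\widetilde{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
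\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\susp}{susp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[NCCRs of edge rings of bipartite graphs]{Non-commutative crepant resolutions of Gorenstein edge rings of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13C14; Secondary 13F65, 14F08, 14M25, 16S38, 05C70.}
\keywords{non-commutative crepant resolutions, edge rings, bipartite graphs, tilting bundles, silting objects, tight sets}

\begin{abstract}
We prove that every Gorenstein edge ring of a bipartite graph has a non-commutative crepant resolution (NCCR).
This settles Van den Bergh's conjecture on toric singularities for these rings, whose class groups can have rank exponential in the number of vertices.
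First, we show that the Gorenstein property forces a crepant resolution to be a vector bundle over an explicit tower of projective bundles and blow-ups.
Second, we carry a tensor-closed version of Castelnuovo--Mumford regularity up this tower, and obtain a tilting bundle on the resolution.
Its endomorphism ring is the desired NCCR.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
Let $R$ be a Gorenstein normal domain. A \textit{non-commutative crepant resolution} (\textit{NCCR}) of $R$ is an algebra $\End_R(M)$, with $M \neq 0$ a finitely generated reflexive $R$-module, which has finite global dimension and is a maximal Cohen--Macaulay $R$-module. This notion is due to Van den Bergh \cite{VdB}, who conjectured that every Gorenstein toric ring has an NCCR (\cite[Conjecture 3.7]{ICM}). The conjecture is open. The known cases include the following:
\begin{itemize}
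\item toric rings of dimension three (\cite{Bro, IU, SpVdB2});
\item toric rings whose class group has rank at most one (\cite{VdB, Tom, MS});
\item toric rings of quasi-symmetric representations (\cite{SpVdB}), and those satisfying the criterion of \cite{SpVdB1};
\item Segre products of polynomial rings (\cite{HN}), Hibi rings with class group $\ZZ^2$ (\cite{N}), and a family of stable set rings (\cite{Mat});
\item section rings of split vector bundles on products of projective spaces and on certain toric stacks (\cite{HaN}).
\end{itemize}

The problem for edge rings was taken up by Higashitani and Matsushita \cite{HM}, who solved it for complete multipartite graphs. Their method is to list the conic divisorial ideals, select some of them, and verify that the global dimension is finite by a computation in the class group. In the Gorenstein cases of \cite{HM} this group has rank at most four. For a general Gorenstein edge ring its rank can be exponential in the number of vertices, even if the graph is bipartite (Example~\ref{ex:poset}). The aim of this paper is to give one construction which works for all bipartite graphs.

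Throughout, $\kk$ is an algebraically closed field of characteristic $0$, and graphs are finite and simple. The symbol $\subset$ allows equality.

\subsection{Edge rings of bipartite graphs}
The \textit{edge ring} $\kk[G]$ of a graph $G$ is the subalgebra of $\kk[t_v : v \in V(G)]$ generated by the monomials $t_vt_{v'}$ with $\{v,v'\} \in E(G)$. If $G$ is bipartite, then $\kk[G]$ is a normal toric ring; see \cite{OH98, Villa}. A criterion for it to be Gorenstein was given by Ohsugi and Hibi \cite{OH06}.

Let $G$ be bipartite with parts $U$ and $W$. For $w \in W$, let $N_w \subset U$ be the set of neighbors of $w$. We call $S \subset U$ \textit{tight} if
$$|S|-|\{w \in W : N_w \subset S\}|=1.$$
We write $\eb_S=\sum_{u \in S}\eb_u \in \ZZ^U$ and $\Delta_S=\conv\{\eb_u : u \in S\}$.

\subsection{Main Results}
Our main theorem is as follows.

\begin{thm}\label{main1}
Let $G$ be a bipartite graph such that $\kk[G]$ is Gorenstein. Then $\Spec \kk[G]$ has a projective crepant resolution $X$ with a tilting bundle $\calE$, and $\End_X(\calE)$ is an NCCR of $\kk[G]$. In particular, $\kk[G]$ has an NCCR which is derived equivalent to $X$.
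\end{thm}

\begin{cor}\label{cor}
Each of the following rings has an NCCR whenever it is Gorenstein:
\begin{itemize}
\item[(1)] the edge ring of a graph in which some vertex lies on all odd cycles;
\item[(2)] the Rees algebra of the edge ideal of a bipartite graph;
\item[(3)] the multi-Rees algebra of finitely many ideals generated by sets of variables in a polynomial ring.
\end{itemize}
\end{cor}

Theorem~\ref{main1} reduces at once to $2$-connected graphs. For these it follows from the next result.

\begin{thm}\label{main2}
Let $G$ be a $2$-connected bipartite graph with parts $U$ and $W$ such that $\kk[G]$ is Gorenstein. Then there is a smooth projective toric variety $Y$ with the following properties.
\begin{itemize}
\item[(1)] Its fan lies in $\RR^U/\RR\eb_U$, and its rays are spanned by the vectors $\eb_S$ with $S$ tight.
\item[(2)] For each $w \in W$, the simplex $\Delta_{N_w}$ is, up to translation, the polytope of a globally generated line bundle $L_w$ on $Y$.
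\item[(3)] There is a tilting bundle $\calT$ on $Y$ such that
$$\Ext^i_Y(\calT,\calT \otimes L^\ab)=0 \quad \text{for all } i>0 \text{ and } \ab \in \ZZ_{\geq 0}^W, \quad \text{where } L^\ab=\bigotimes_{w \in W}L_w^{a_w}.$$
\end{itemize}
\end{thm}

The resolution $X$ is the total space of $\bigoplus_w L_w^{-1}$, and the NCCR is $\bigoplus_\ab \Hom_Y(\calT,\calT \otimes L^\ab)$. Passing to a total space in this way is a standard device; see \cite[Section 7]{VdB}, \cite{Bri}, and, for vector bundles of higher rank, Hanihara and Nakajima \cite{HaN}, which is the closest earlier work. The difficulty is to find $\calT$, since a tilting bundle on $Y$ need not satisfy the vanishing in (3).

We do not look for $\calT$ directly. We construct the subcategory of $\Db(Y)$ that it generates under $[1]$, extensions and direct summands, and we make this subcategory closed under tensor products. Then (3) follows as soon as each $L_w$ belongs to it. On a projective space, the sheaves in our subcategory are the $0$-regular ones. We show that such a subcategory lifts along certain projective bundles and blow-ups, and that $Y$ can be built from a point by exactly these operations.

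Several ingredients are borrowed. Producing tilting bundles by killing extensions goes back to Van den Bergh \cite{VdB0}, Toda and Uehara \cite{TU}, and Hille and Perling \cite{HP}; we use it in the language of silting objects \cite{AI, LVY}. The relation between regularity and exceptional collections is studied in \cite{CMR}. The uncrossing of tight sets is classical in matching theory \cite{LP}, and the extremal choice in Lemma~\ref{lem:good} is modeled on the theory of simplicial vertices of chordal graphs \cite{Dir}. For sums of the simplices $\Delta_S$, see \cite{Pos}.

\begin{rem}
We do not prove Van den Bergh's conjecture in general, and we do not settle it for the edge rings of all non-bipartite graphs. Moreover, our module $M$ may have indecomposable summands of rank greater than one. We do not know whether $M$ can always be chosen to be a sum of conic divisorial ideals, as it is in \cite{HM}.
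\end{rem}

\subsection{Organization}
In Section~\ref{sec:tight}, we translate the Gorenstein property into the notion of an admissible system. In Section~\ref{sec:reduction}, we show that every admissible system on at least two elements can be reduced to a smaller one. Section~\ref{sec:aisle} introduces regular aisles and is independent of the two preceding sections. In Section~\ref{sec:tower}, we combine these results and prove Theorem~\ref{main2}. In Section~\ref{sec:NCCR}, we prove Theorem~\ref{main1} and Corollary~\ref{cor}.

\section{Facets of edge cones and admissible systems}\label{sec:tight}

Our induction has to remember some subsets of $U$ besides the neighborhoods $N_w$. This leads to the following setting.

A \textit{system} is a triple $(U,\calW,\calN)$, where $U$ is a nonempty finite set, $\calW$ is a multiset of exactly $|U|$ nonempty subsets of $U$, and $\calN$ is a set of nonempty subsets of $U$ which includes all members of $\calW$. For $S \subset U$, put
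$$f(S)=|S|-|\{N \in \calW : N \subset S\}|,$$
and call $S$ \textit{tight} if $f(S)=1$. The function $f$ is submodular, and $f(\emptyset)=f(U)=0$.

Let $\Gamma$ be the graph on $U$ in which two distinct elements are adjacent if some member of $\calW$ contains both. We write $\Gamma \setminus S$ for the subgraph induced on $U \setminus S$, and we identify a connected component with its vertex set. A nonempty set $S \subset U$ is called \textit{solid} if $U \setminus F$ is tight for every component $F$ of $\Gamma \setminus S$.

\begin{defi}
A system is \textit{admissible} if the following conditions hold:
\begin{itemize}
\item[(A1)] $f(S) \geq 1$ whenever $\emptyset \neq S \subsetneq U$;
\item[(A2)] every member of $\calN$ is contained in a member of $\calW$;
\item[(A3)] every member of $\calN$ is solid.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:basic}
In an admissible system, the following hold.
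\begin{itemize}
\item[(1)] If $S$ and $T$ are tight, $S \cap T \neq \emptyset$ and $S \cup T \neq U$, then $S \cup T$ is tight.
\item[(2)] Let $S$ be tight. Then $\Gamma \setminus S$ is connected, so $S$ is solid. Moreover, $S$ has no partition into two nonempty parts such that each member of $\calW$ contained in $S$ lies in one part. In particular, $S$ is connected in $\Gamma$.
\item[(3)] Let $S$ and $T$ be solid with $S \cap T \neq \emptyset$. Then $S \cup T$ is solid. The components of $\Gamma \setminus (S \cup T)$ are the nonempty sets $F \cap F'$, where $F$ is a component of $\Gamma \setminus S$ and $F'$ is a component of $\Gamma \setminus T$.
\end{itemize}
\end{lem}
\begin{proof}
(1) We have $f(S \cup T)+f(S \cap T) \leq 2$, and both terms are positive by (A1).

(2) Note that $f(U \setminus F)=|\{N \in \calW : N \cap F \neq \emptyset\}|-|F|$. If $U \setminus S=F_1 \sqcup F_2$ with nonempty parts and no member of $\calW$ meets both, then $f(S)=f(U \setminus F_1)+f(U \setminus F_2) \geq 2$. Likewise, a partition $S=S_1 \sqcup S_2$ as in the statement gives $f(S)=f(S_1)+f(S_2) \geq 2$.

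(3) Suppose that $F \cap F' \neq \emptyset$. The tight sets $U \setminus F$ and $U \setminus F'$ both contain $S \cap T$, so $U \setminus (F \cap F')$ is tight by (1). Hence $F \cap F'$ is connected by (2). The sets $F \cap F'$ partition $U \setminus (S \cup T)$, and no edge of $\Gamma$ joins two of them.
\end{proof}

Now let $G$ be a $2$-connected bipartite graph with parts $U$ and $W$. The vectors $\eb_u+\eb_w$ with $\{u,w\} \in E(G)$ generate the lattice
$$\ZZ_G=\Big\{\xb \in \ZZ^{U \sqcup W} : \sum_{u \in U}x_u=\sum_{w \in W}x_w\Big\}$$
and span a cone $\sigma_G$. By normality, $\kk[G]=\kk[\sigma_G \cap \ZZ_G]$. For $\emptyset \neq S \subsetneq U$, put
$$W(S)=\{w \in W : N_w \subset S\} \quad\text{and}\quad \phi_S(\xb)=\sum_{u \in S}x_u-\sum_{w \in W(S)}x_w.$$
The linear forms $x_v$ and $\phi_S$ take only the values $0$ and $1$ on the edges of $G$. Each of them takes the value $1$ on some edge, because $G$ is connected. Such a form defines a facet of $\sigma_G$ if the edges on which it vanishes form a spanning subgraph with exactly two components. Thus we have the following (cf. \cite[Theorem 1.7]{OH98}):
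\begin{itemize}
\item[(F1)] each $x_v$ defines a facet;
\item[(F2)] $\phi_S$ defines a facet if both $S \cup W(S)$ and its complement induce connected subgraphs of $G$.
\end{itemize}

\begin{prop}\label{prop:Gor}
Assume that $\kk[G]$ is Gorenstein, and let $\calW$ be the multiset of the $N_w$. Then $|U|=|W|$, and $(U,\calW,\calW)$ is an admissible system.
\end{prop}
\begin{proof}
By the theorem of Danilov and Stanley (\cite[Theorem 6.3.5]{BH}), there is $\kappa \in \ZZ_G$ on which every primitive linear form defining a facet takes the value $1$. By (F1), $\kappa=(1,\ldots,1)$. Hence $|U|=|W|$ and $\phi_S(\kappa)=f(S)$. Since $\kappa$ is an interior point of $\sigma_G$, we obtain (A1). Condition (A2) is trivial.

For (A3), let $F$ be a component of $\Gamma \setminus N_w$ and put $S=U \setminus F$. The complement of $S \cup W(S)$ consists of $F$ and its neighbors in $G$, so it is connected. The set $S \cup W(S)$ is the union of $N_w$, the vertices of $W(N_w)$, and the other components $F'$ of $\Gamma \setminus N_w$ together with their neighbors. The set $N_w \cup W(N_w)$ is connected through $w$. Each $F'$ together with its neighbors is connected, and it is joined to $N_w$ because $G$ is connected. Therefore $\phi_S$ defines a facet by (F2), and $f(S)=1$.
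\end{proof}

\section{Reduction of admissible systems}\label{sec:reduction}

In this section, $(U,\calW,\calN)$ is an admissible system with $|U| \geq 2$. By (A1), all singletons are tight. We call $C \subset U$ \textit{minimal} if it is minimal, with respect to inclusion, among the sets with tight complement. For such $C$, we put
$$c=|C|, \qquad U'=U \setminus C, \qquad I=\bigcup_{N \in \calW,\ N \cap C \neq \emptyset}(N \setminus C), \qquad K=C \cup I.$$
Thus $I$ is the set of elements of $U'$ which have a neighbor in $C$ in the graph $\Gamma$. Both $C$ and $U'$ are connected in $\Gamma$ by Lemma~\ref{lem:basic} (2).

\begin{lem}\label{lem:min}
Let $C$ be minimal.
\begin{itemize}
\item[(1)] Every solid set which meets both $C$ and $U'$ contains $C$.
\item[(2)] Every member of $\calN$ contained in $C$ is tight.
\item[(3)] Exactly $c+1$ members of $\calW$ meet $C$, and at most $c-1$ of them are contained in $C$. Moreover, $I \neq \emptyset$ and $K$ is solid.
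\end{itemize}
\end{lem}
\begin{proof}
(1) For such a set $S$, the union $S \cup U'$ is solid by Lemma~\ref{lem:basic} (3). A component of $\Gamma \setminus (S \cup U')$ would be a proper subset of $C$ with tight complement. Hence $S \cup U'=U$.

(2) Let $N$ be such a member. One component of $\Gamma \setminus N$ contains $U'$. Any other component would be a proper subset of $C$ with tight complement. So $\Gamma \setminus N$ is connected, and $N$ is tight by (A3).

(3) The two counts follow from $f(U')=1$ and $f(C) \geq 1$, and they imply $I \neq \emptyset$. By (1), $K$ is a union of members of $\calW$ which all contain $C$. Hence it is solid by Lemma~\ref{lem:basic} (3).
\end{proof}

We call a minimal set $C$ \textit{good} if, for every $N \in \calN$ meeting both $C$ and $U'$, the set $I \setminus N$ meets at most one component of $\Gamma \setminus N$.

\begin{ex}\label{ex:bad}
Let $U=\{1,\ldots,5\}$ and $\calW=\calN=\{123,1234,1235,14,15\}$. This is the admissible system of $K_{3,3}$ with two $4$-cycles attached along two adjacent edges. The minimal sets are $\{2,3\}$, $\{4\}$ and $\{5\}$. The set $\{2,3\}$ is not good: here $I=\{1,4,5\}$, and removing $N=\{1,2,3\}$ separates $4$ from $5$. The other two minimal sets are good.
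\end{ex}

\begin{lem}\label{lem:good}
A good minimal set exists.
\end{lem}
\begin{proof}
If $\Gamma \setminus N$ has at most one component for every $N \in \calN$, then every minimal set is good. Otherwise, consider the pairs $(N_0,F_0)$ such that $N_0 \in \calN$, the graph $\Gamma \setminus N_0$ has at least two components, and $F_0$ is one of them. Choose such a pair with $|F_0|$ as small as possible. By (A3), $F_0$ contains a minimal set $C$. We claim that $C$ is good.

Suppose that $N \in \calN$ meets both $C$ and $U'$, and that two components of $\Gamma \setminus N$ meet $I$. By Lemma~\ref{lem:min} (1), $C \subset N$. By (A2), $N_0$ is a clique of $\Gamma$, so one of the two components, say $F$, is disjoint from $N_0$. Now $F$ is connected, avoids $N_0$, and contains a neighbor of an element of $C \subset F_0$. Hence $F \subset F_0 \setminus C$. The pair $(N,F)$ contradicts the choice of $(N_0,F_0)$.
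\end{proof}

From now on, we fix a good minimal set $C$ and define
$$\calW'=\{N \in \calW : N \subset U'\} \cup \{I\}, \qquad \calN'=\{N \setminus C : N \in \calN,\ N \not\subset C\} \cup \{I\},$$
where the first union is a union of multisets. Since $f(U')=1$, the triple $(U',\calW',\calN')$ is a system. We denote its function and its graph by $f'$ and $\Gamma'$. The graph $\Gamma'$ is obtained from $\Gamma \setminus C$ by making $I$ a clique.

For $A \subset U'$, let $\nu(A)$ be the number of $N \in \calW$ which meet $C$ and satisfy $N \setminus C \subset A$. Then
\begin{equation}\label{eq:nu}
f(A \cup C)=f(A)+c-\nu(A).
\end{equation}
We have $\nu(A) \leq c+1$, with equality if and only if $I \subset A$. Therefore
\begin{equation}\label{eq:f'}
\begin{cases}
f'(A)=f(A \cup C)=f(A)-1 &\text{if } I \subset A, \\
f'(A)=f(A) \leq f(A \cup C) &\text{if } I \not\subset A.
\end{cases}
\end{equation}

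\begin{prop}\label{prop:red}
The system $(U',\calW',\calN')$ is admissible.
\end{prop}
\begin{proof}
Condition (A1) follows from \eqref{eq:f'}. For (A2), let $N \in \calN$ be contained in $N^* \in \calW$. Then either $N^* \in \calW'$ or $N \setminus C \subset I$.

For (A3), let $N' \in \calN'$ and let $F$ be a component of $\Gamma' \setminus N'$. By \eqref{eq:f'} and (A1), it suffices to show that $F$ or $F \cup C$ is a component of $\Gamma \setminus S$ for some solid set $S \subset U$. By Lemma~\ref{lem:min} (1), there are three cases.
\begin{itemize}
\item[(i)] Let $N' \in \calN$. If $F \cap I=\emptyset$, then $F$ is a component of $\Gamma \setminus N'$. Otherwise $I \setminus N' \subset F$, and $F \cup C$ is a component of $\Gamma \setminus N'$, since $C$ is connected.
\item[(ii)] Let $N'=N \setminus C$ with $C \subsetneq N \in \calN$. Then $\Gamma' \setminus N'$ arises from $\Gamma \setminus N$ by making $I \setminus N$ a clique. Since $C$ is good, this does not change the components.
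\item[(iii)] Let $N'=I$. Then $\Gamma' \setminus I=\Gamma \setminus K$, and $K$ is solid by Lemma~\ref{lem:min} (3). \qedhere
\end{itemize}
\end{proof}

Let $\calB'$ be the set of tight sets of $(U',\calW',\calN')$. In what follows, ``tight'' always refers to the original system. We put
$$\widehat{A}=\begin{cases} A \cup C &\text{if } I \subset A, \\ A &\text{if } I \not\subset A \end{cases} \quad (A \in \calB'), \qquad \calA=\{A \in \calB' : I \not\subset A \text{ and } A \cup C \text{ is tight}\}.$$

\begin{lem}\label{lem:A}
\begin{itemize}
\item[(1)] The tight sets are $U'$, the tight subsets of $C$, the sets $\widehat{A}$ with $A \in \calB'$, and the sets $A \cup C$ with $A \in \calA$.
\item[(2)] Let $A \in \calB'$ with $I \not\subset A$. Suppose that $A$ contains a member of $\calA$, or that $A \supset N \setminus C$ for some $N \in \calN$ with $C \subsetneq N$. Then $A \in \calA$.
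\item[(3)] If $A,A' \in \calA$ and $I \not\subset A \cup A'$, then $A \cap A' \cap I \neq \emptyset$. In particular, every member of $\calA$ meets $I$.
\end{itemize}
\end{lem}
\begin{proof}
(1) A tight set meeting both $C$ and $U'$ contains $C$ by Lemma~\ref{lem:min} (1). Now apply \eqref{eq:f'}.

(2) Put $S=A_0 \cup C$ if $A \supset A_0 \in \calA$, and put $S=N$ in the other case. Then $S$ is solid, $S \cap A \neq \emptyset$ and $S \cup A=A \cup C$. Moreover, $I \setminus S$ lies in one component of $\Gamma \setminus S$. This follows from Lemma~\ref{lem:basic} (2) in the first case, and from the goodness of $C$ in the second.

The set $A$ is tight, so $\Gamma \setminus A$ is connected. By Lemma~\ref{lem:basic} (3), $A \cup C$ is solid and $I \setminus A$ lies in one component of $\Gamma \setminus (A \cup C)$. Making $I \setminus A$ a clique turns this graph into the connected graph $\Gamma' \setminus A$. Hence $\Gamma \setminus (A \cup C)$ is itself connected, and $A \cup C$ is tight.

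(3) By \eqref{eq:nu}, $\nu(A)=\nu(A')=c$. Among the $c+1$ members of $\calW$ meeting $C$, there is one, say $N_0$, with $N_0 \setminus C \not\subset A \cup A'$. The other $c$ members must then satisfy $N \setminus C \subset A \cap A'$. By Lemma~\ref{lem:min} (3), they are not all contained in $C$.
\end{proof}

\section{Regular aisles on toric varieties}\label{sec:aisle}

In this section, all varieties are smooth projective toric varieties. A \textit{stratum} is the closure of a torus orbit. We write $\Db(Y)$ for the bounded derived category of coherent sheaves on $Y$, and all functors between such categories are derived.

\subsection{Preliminaries on silting objects}
For a class $\calS$ of objects, let $\susp(\calS)$ be the smallest full subcategory which contains $\calS$ and is closed under $[1]$, extensions and direct summands. An exact functor $\Phi$ maps $\susp(\calS)$ into $\susp(\Phi\calS)$. If $0 \to P_r \to \cdots \to P_0 \to P \to 0$ is an exact sequence of sheaves, then $P \in \susp(P_j[j] : 0 \leq j \leq r)$.

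An object $\calT$ is \textit{presilting} if $\Hom(\calT,\calT[i])=0$ for all $i>0$. It is \textit{silting} if, in addition, it generates the category as a thick subcategory. A \textit{tilting bundle} is a silting object which is a vector bundle. For a silting object $\calT$ we have, by \cite[Proposition 2.23]{AI},
\begin{equation}\label{eq:aisle}
\susp(\calT)=\{P \in \Db(Y) : \Hom(\calT,P[i])=0 \text{ for all } i>0\}.
\end{equation}
The next lemma is a well-known gluing procedure (cf. \cite{AI, LVY}).

\begin{lem}\label{lem:glue}
Let $P,Q \in \Db(Y)$ be presilting with $\Hom(Q,P[i])=0$ for all $i \in \ZZ$. Then $\susp(P \oplus Q)=\susp(\calT)$ for a presilting object $\calT$.
\end{lem}
\begin{proof}
Start with $P'=P$. Suppose that $\Hom(P',Q[k]) \neq 0$ for some $k>0$, and take the largest such $k$. Choose a basis of this space, and replace $P'$ by the cocone of the resulting morphism $P' \to Q[k]^{\oplus r}$. Since $Q$ is presilting, the long exact sequence shows that the new object has no morphism to $Q[j]$ for $j \geq k$. After finitely many steps we obtain a triangle $Q' \to P' \to P \to Q'[1]$ with $Q' \in \susp(Q)$ and $\Hom(P',Q[i])=0$ for $i>0$.

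For $i>0$, this triangle gives $\Hom(Q,P'[i])=0$. It also gives $\Hom(P',P[i])=0$, and we know that $\Hom(P',Q'[i])=0$; hence $\Hom(P',P'[i])=0$. Thus $\calT=P' \oplus Q$ is presilting. The triangle shows that $\susp(\calT)=\susp(P \oplus Q)$.
\end{proof}

By iteration, if each component of a semi-orthogonal decomposition of $\Db(Y)$ has a silting object $P_j$, then $\susp(\bigoplus_j P_j)=\susp(\calT)$ for a silting object $\calT$ of $\Db(Y)$.

\begin{defi}
A full subcategory $\calU \subset \Db(Y)$ is a \textit{regular aisle} if it satisfies the following:
\begin{itemize}
\item[(R1)] $\calU=\susp(\calT)$ for a silting object $\calT$;
\item[(R2)] $\calU=\susp(\calS)$ for a set $\calS$ of objects $L[k]$, where $L$ is a line bundle and $k \geq 0$;
\item[(R3)] $\calO_Y \in \calU$ and $\calU \otimes \calU \subset \calU$;
\item[(R4)] $\calO_Y(-D)[1] \in \calU$ for every torus-invariant prime divisor $D$.
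\end{itemize}
A line bundle $L$ is \textit{small} (with respect to $\calU$) if $L^{-1}[1] \in \calU$.
\end{defi}

\begin{ex}
On $\PP^n$, the category $\susp(\calO(-j)[j] : 0 \leq j \leq n)$ is a regular aisle by Proposition~\ref{prop:bundle} below. A sheaf lies in it if and only if it is $0$-regular. One can take $\calT=\bigoplus_{j=0}^n \Omega^j(j)^\vee$.
\end{ex}

\begin{prop}\label{prop:regular}
Let $\calU=\susp(\calT)$ be a regular aisle on $Y$, with $\calT$ silting.
\begin{itemize}
\item[(1)] Let $i : Z \to Y$ be a stratum. Then $\calU_Z:=\susp(i^*\calU)$ is a regular aisle on $Z$, and $i_*\calU_Z \subset \calU$.
\item[(2)] Every small globally generated line bundle belongs to $\calU$.
\item[(3)] $\calT$ is a tilting bundle. If $L$ is a tensor product of small globally generated line bundles, then $\Ext^j(\calT,\calT \otimes L)=0$ for $j>0$.
\end{itemize}
\end{prop}
\begin{proof}
(1) By (R3) and (R4), $\calO_D \in \calU$ for each invariant prime divisor $D$. Since $Z$ is a transversal intersection of such divisors, $\calO_Z \in \calU$. Hence $i_*i^*P=P \otimes \calO_Z \in \calU$ for $P \in \calU$, which gives $i_*\calU_Z \subset \calU$. By adjunction and \eqref{eq:aisle}, $i^*\calT$ is presilting. It is a generator because $i$ is affine (see \cite{BVdB}). This proves (R1) for $\calU_Z$, and the other conditions follow by restriction.

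(2) If a vector space $V$ of sections generates $L$, then the Koszul complex
$$\cdots \to \textstyle\bigwedge^3V \otimes L^{-2} \to \bigwedge^2V \otimes L^{-1} \to V \otimes \calO_Y \to L \to 0$$
is exact. If $L$ is small, then $L^{-j}[j] \in \calU$ for all $j \geq 0$ by (R3).

(3) By (R2), $\calT$ has no cohomology sheaves in positive degrees. Hence, by \eqref{eq:aisle}, a closed point $y$ satisfies $\calO_y \in \calU$ if and only if $\calT$ is a vector bundle near $y$. The set of these points is open. It is torus-invariant by (R2), and it contains all fixed points by (1). So it is the whole of $Y$. Finally, $\calT \otimes L \in \calU$ by (2) and (R3), and we apply \eqref{eq:aisle}.
\end{proof}

On a stratum $Z$, the word ``small'' refers to $\calU_Z$.

\subsection{Projective bundles and blow-ups}
We use Orlov's semi-orthogonal decompositions \cite{Orl} in both of the following propositions. Our projective bundles parametrize quotient line bundles.

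\begin{prop}\label{prop:bundle}
Let $\calU'$ be a regular aisle on $Y'$, and let $H$ be a small globally generated line bundle on $Y'$. Let $p : Y=\PP(\calO^{\oplus c} \oplus H) \to Y'$ with $c \geq 1$. Then
$$\calU=\susp\big(p^*\calU' \otimes \calO(-j)[j] : 0 \leq j \leq c\big)$$
is a regular aisle on $Y$. It contains $p^*\calU'$, and $\calO(1)$ is small and globally generated.
\end{prop}
\begin{proof}
Condition (R1) follows from Orlov's decomposition and Lemma~\ref{lem:glue}, and (R2) is clear. The category $\calU$ is stable under tensoring with $p^*\calU'$.

Put $V=p^*(\calO^{\oplus c} \oplus H)$. The Koszul complex of the surjection $V(-1) \to \calO$ is exact, and its leftmost term is $p^*H \otimes \calO(-c-1)$. Therefore
$$\calO(-c-1)[c+1] \in \susp\big((\textstyle\bigwedge^jV \otimes p^*H^{-1})[1] \otimes \calO(-j)[j] : 0 \leq j \leq c\big).$$
Each $\bigwedge^jV \otimes p^*H^{-1}$ is a direct sum of copies of $\calO$ and $p^*H^{-1}$. Hence $\calO(-c-1)[c+1] \in \calU$. It follows that $\calU$ is stable under tensoring with $\calO(-1)[1]$, which proves (R3).

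An invariant prime divisor $D$ of $Y$ is a pull-back from $Y'$, or else $\calO(-D)$ is $\calO(-1)$ or $\calO(-1) \otimes p^*H$. Since $H \in \calU'$ by Proposition~\ref{prop:regular} (2), we obtain (R4).
\end{proof}

\begin{prop}\label{prop:blowup}
Let $\calU'$ be a regular aisle on $Y'$. Let $D_1,\ldots,D_s$ $(s \geq 2)$ be distinct invariant prime divisors with nonempty intersection $Z$. Assume that there are line bundles $N$ and $H$ on $Z$, with $H$ small and globally generated, such that
$$\calO(D_1)|_Z \cong \cdots \cong \calO(D_{s-1})|_Z \cong N \quad\text{and}\quad \calO(D_s)|_Z \cong N \otimes H^{-1}.$$
Let $\pi : Y \to Y'$ be the blow-up along $Z$, with exceptional divisor $E$, and let $\wD_1,\ldots,\wD_s$ be the strict transforms. Then $Y$ has a regular aisle $\calU$ containing $\pi^*\calU'$. Moreover, $\calO(\wD_1)|_E$ is globally generated.
\end{prop}
\begin{proof}
Let $i : E \to Y$ and $q : E \to Z$ be the natural maps. The conormal bundle of $Z$ is $N^{-1} \otimes (\calO^{\oplus (s-1)} \oplus H)$. Hence $E=\PP(\calO^{\oplus (s-1)} \oplus H)$, with
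$$\calO_E(1)=\calO(\wD_1)|_E \quad\text{and}\quad \calO(E)|_E=\calO_E(-1) \otimes q^*N.$$
This proves the last assertion. Note that $N^{-1}[1] \in \calU'_Z$ by (R4), and that $H \in \calU'_Z$ by Proposition~\ref{prop:regular} (2). Put
$$\calV_l=q^*\calU'_Z \otimes \calO_E(-l)[l] \quad (l \geq 0), \qquad \calU=\susp\big(\pi^*\calU',\ i_*\calV_1,\ldots,i_*\calV_{s-1}\big).$$
By Orlov's decomposition and Lemma~\ref{lem:glue}, $\calU$ satisfies (R1). It is stable under tensoring with $\pi^*\calU'$. We proceed in three steps.

\medskip\noindent
(a) Let $j_1,\ldots,j_k \in \{1,\ldots,s\}$, not necessarily distinct, and let $e$ of them be equal to $s$. Put
$$P=\calO(-\wD_{j_1}-\cdots-\wD_{j_k})[k]=\pi^*\calO(-D_{j_1}-\cdots-D_{j_k}) \otimes \calO(kE)[k].$$
Filtering by the order of the pole along $E$, we see that $P$ is an iterated extension of the object $\pi^*\calO(-D_{j_1}-\cdots-D_{j_k})[k] \in \pi^*\calU'$ and the objects
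$$i_*\Big(q^*\big((N^{-1}[1])^{\otimes (k-l)} \otimes H^e\big) \otimes \calO_E(-l)[l]\Big) \in i_*\calV_l \qquad (1 \leq l \leq k).$$
In particular, $P \in \calU$ if $k \leq s-1$.

\medskip\noindent
(b) The divisors $\wD_1,\ldots,\wD_s$ have empty intersection, so their Koszul complex is exact. Tensoring it with $\calO(-E)$, we see that $\calO(-E)[1]$ lies in the category $\susp$ generated by the objects
$$\calO\Big(-E-\sum_{j \in J}\wD_j\Big)[|J|]=\pi^*\calO(-D_{j_0})[1] \otimes \calO\Big(-\sum_{j \in J \setminus \{j_0\}}\wD_j\Big)[|J|-1],$$
where $\emptyset \neq J \subset \{1,\ldots,s\}$ and $j_0 \in J$. These lie in $\calU$ by (a). Hence $\calO(-E)[1] \in \calU$. Together with (a) for $k=1$, this proves (R4).

It also follows that $\calO_E \in \calU$, and so $i_*\calV_0 \subset \calU$. By Proposition~\ref{prop:bundle}, every $\calV_l$ is contained in $\susp(\calV_0,\ldots,\calV_{s-1})$. Therefore $i_*\calV_l \subset \calU$ for all $l$, and the object $P$ in (a) lies in $\calU$ for every $k$.

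\medskip\noindent
(c) Put $\calU^*=\susp\big(\pi^*\calU' \otimes \calO(-k\wD_1)[k] : k \geq 0\big)$. By (b), $\calU^* \subset \calU$. Conversely, for $l \geq 1$, the object $i_*\calO_E(-l)[l]$ is an extension of $\calO(-l\wD_1)[l]$ and
$$\calO(-l\wD_1-E)[l+1]=\pi^*\calO(-D_1)[1] \otimes \calO(-(l-1)\wD_1)[l],$$
both of which lie in $\calU^*$. Tensoring with $\pi^*\calU'$ gives $i_*\calV_l \subset \calU^*$. Thus $\calU=\calU^*$, and this description proves (R2) and (R3).
\end{proof}

In both propositions the new aisle contains the pull-back of the old one. Hence pull-backs of small line bundles are small. The same holds for the induced maps between strata.

\section{Toric varieties of admissible systems}\label{sec:tower}

\subsection{Line bundles associated with subsets}
Let $U$ be a nonempty finite set. Consider a smooth projective fan $\Sigma$ for the lattice $\ZZ^U/\ZZ\eb_U$, all of whose rays are spanned by vectors $\eb_S$ with $\emptyset \neq S \subsetneq U$. We identify a ray with the set $S$, and a cone with its set of rays. Two rays are \textit{adjacent} if they lie in a common cone; in particular, each ray is adjacent to itself. Let $D_S$ be the divisor of the ray $S$. For $u,u' \in U$, we have the linear equivalence
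\begin{equation}\label{eq:lin}
\sum_{S \ni u}D_S \sim \sum_{S \ni u'}D_S.
\end{equation}
We write $[\,\cdot\,]$ for the truth value, $1$ or $0$, of a statement. For an integer-valued function $\varphi$ on the rays, put
$$L(\varphi)=\calO\Big(\sum_S\big([u \in S]-\varphi(S)\big)D_S\Big).$$
By \eqref{eq:lin}, its isomorphism class does not depend on $u \in U$. We need two kinds of these line bundles.

For $\emptyset \neq N \subset U$, let $L_N=L(\varphi)$ with $\varphi(S)=[N \subset S]$. For each $u \in N$, it has a section whose divisor is the sum of the $D_S$ with $u \in S$ and $N \not\subset S$. We say that $N$ is \textit{linear} if, for each cone, some $u \in N$ belongs to none of the rays $S$ of this cone with $N \not\subset S$. In this case the above sections generate $L_N$, and the polytope of $L_N$ is a translate of $\Delta_N$. Moreover,
\begin{equation}\label{eq:cover}
\text{if $N$ is linear, $S$ and $T$ are adjacent and $N \subset S \cup T$, then $N \subset S$ or $N \subset T$.}
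\end{equation}

For a ray $S$, let
$$H_S=L(\lambda_S)|_{D_S}, \quad\text{where}\quad \lambda_S(T)=[\,S \subset T \text{ or } S \cup T=U\,].$$
This line bundle depends only on the values of $\lambda_S$ at the rays adjacent to $S$.

\begin{thm}\label{thm:tower}
Let $(U,\calW,\calN)$ be an admissible system. Then there are a smooth projective fan $\Sigma$, whose rays are the tight sets, and a regular aisle $\calU$ on its toric variety $Y$, with the following properties:
\begin{itemize}
\item[(Y1)] every $N \in \calN$ is linear;
\item[(Y2)] if $S$ and $T$ are adjacent, then $S \subset T$, $T \subset S$, $S \cap T=\emptyset$ or $S \cup T=U$;
\item[(Y3)] for every ray $S$, the line bundle $H_S$ on $D_S$ is small and globally generated;
\item[(Y4)] for every $N \in \calW$, the line bundle $L_N$ is small.
\end{itemize}
\end{thm}

Properties (Y2) and (Y3) are there for the sake of the induction. The following lemma will reduce (Y4) to a single set.

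\begin{lem}\label{lem:subset}
Suppose that a fan and a regular aisle satisfy {\em (Y2)} and {\em (Y3)}. If $K \subset U$ is linear and $L_K$ is small, then $L_N$ is small for every nonempty $N \subset K$.
\end{lem}
\begin{proof}
Let $S_1,\ldots,S_r$ be the rays which contain $N$ but not $K$, ordered by non-increasing size. Let $\varphi_k(T)=[\,K \subset T \text{ or } T \in \{S_1,\ldots,S_k\}\,]$, so that $L(\varphi_0)=L_K$ and $L(\varphi_r)=L_N$. Fix $k \geq 1$ and put $S=S_k$. There is an exact sequence
$$0 \to L(\varphi_{k-1})^{-1} \to L(\varphi_k)^{-1} \to L(\varphi_k)^{-1}|_{D_S} \to 0.$$
By (Y3), Proposition~\ref{prop:regular} (1) and induction on $k$, it suffices to prove that $L(\varphi_k)|_{D_S} \cong H_S$.

Let $T$ be adjacent to $S$. If $K \subset T$, then $T$ meets $S$ and $T \not\subset S$, so $\lambda_S(T)=1=\varphi_k(T)$ by (Y2). If $K \not\subset T$, then $S \cup T \neq U$ by \eqref{eq:cover}, so $\lambda_S(T)=[S \subset T]$. If $S \subset T$, then $T \in \{S_1,\ldots,S_k\}$. Conversely, a ray $T$ in this list meets $S$ and satisfies $|T| \geq |S|$, so it contains $S$ by (Y2). Hence $\varphi_k(T)=\lambda_S(T)$ in all cases.
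\end{proof}

\subsection{Construction of the tower}
We prove Theorem~\ref{thm:tower} by induction on $|U|$. If $|U|=1$, we take $Y=\Spec\kk$ and $\calU=\susp(\kk)$.

Let $|U| \geq 2$. Choose a good minimal set $C$, and keep the notation of Section~\ref{sec:reduction}. By Proposition~\ref{prop:red} and the induction hypothesis, we have $\Sigma'$, $Y'$ and $\calU'$ for the system $(U',\calW',\calN')$. Divisors and line bundles on $Y'$ are marked with a prime. For $C_0 \subset C$, we write $\langle C_0 \rangle=\{\{b\} : b \in C_0\}$, and we abbreviate $D_{\{b\}}$ to $D_b$. We construct $Y$ in three stages.

\medskip\noindent
\underline{Stage 1: a projective bundle.} The projection $\ZZ^U/\ZZ\eb_U \to \ZZ^{U'}/\ZZ\eb_{U'}$ sends $\eb_S$ to $\eb_{S \cap U'}$. Its kernel has the basis $\eb_b$ $(b \in C)$, and $\eb_{U'}=-\sum_{b \in C}\eb_b$. Consider the fan whose maximal cones consist of the rays $\widehat{A}$ $(A \in \tau)$, for a maximal cone $\tau$ of $\Sigma'$, together with all but one of the rays in $\langle C \rangle \cup \{U'\}$. This is the fan of a projective bundle $p : Y_0 \to Y'$ (\cite[Section 7.3]{CLS}).

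Applying \eqref{eq:lin} to $b \in C$ and $u \in I$, we find $\calO(D_b) \cong \calO(D_{U'}) \otimes p^*L'_I$. Thus $Y_0=\PP(\calO^{\oplus c} \oplus L'_I)$ and $\calO(1)=\calO(D_b)$. Since $I \in \calW'$, the bundle $L'_I$ is small and globally generated. Hence Proposition~\ref{prop:bundle} gives a regular aisle on $Y_0$.

\medskip\noindent
\underline{Stage 2: adding the rays $A \cup C$ for $A \in \calA$.} Order $\calA$ by non-increasing size. For each $A \in \calA$ in turn, we blow up the stratum of the cone $\{A\} \cup \langle C \rangle$. This creates the ray $A \cup C$.

Let us describe the fan at any moment of this stage. Let $\tau$ be a maximal cone of $\Sigma'$. If $A,A' \in \calA$ lie in $\tau$, then $I \not\subset A \cup A'$ by \eqref{eq:cover}, and so $A \cap A' \neq \emptyset$ by Lemma~\ref{lem:A} (3). By (Y2) for $\Sigma'$, it follows that
\begin{equation}\label{eq:chain}
\text{the members of $\calA$ which lie in $\tau$ form a chain.}
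\end{equation}
Let $A^1 \supsetneq \cdots \supsetneq A^m$ be those which have been treated so far. For $0 \leq j \leq m$, let $\tau_j$ be obtained from $\{\widehat{A} : A \in \tau\}$ by replacing $A^1,\ldots,A^j$ with $A^1 \cup C,\ldots,A^j \cup C$. Then the maximal cones over $\tau$ are the following, where $b$ runs over $C$:
\begin{itemize}
\item[($\alpha$)] $\tau_0 \cup \{U'\} \cup \langle C \setminus \{b\} \rangle$;
\item[($\beta$)] $\tau_{j-1} \cup \tau_j \cup \langle C \setminus \{b\} \rangle$ for $1 \leq j \leq m$;
\item[($\gamma$)] $\tau_m \cup \langle C \rangle$.
\end{itemize}
Indeed, this is true for $m=0$. The star subdivision for the next member $A^{m+1}$ of $\calA$ in $\tau$ affects only the cone ($\gamma$), and replaces it with the new cones ($\beta$) and ($\gamma$). In particular, each center is a stratum at the moment when it is blown up.

We check the hypothesis of Proposition~\ref{prop:blowup} for the center $Z=D_A \cap \bigcap_{b \in C}D_b$. Choose $u \in A \cap I$ by Lemma~\ref{lem:A} (3). A divisor $D_T$ meets $Z$ only if $T$ lies in a cone of type ($\gamma$) containing $A$. Apart from $A$ and the members of $\langle C \rangle$, these rays $T$ are of two kinds.
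\begin{itemize}
\item $T=A' \cup C$, where $I \subset A'$, or $A' \in \calA$ and $A' \supsetneq A$. Such a ray contains both $u$ and $C$.
\item $T=A'$, where $A'$ is adjacent to $A$ in $\Sigma'$, does not contain $I$, and has not been treated. If $u \in A'$, then $A' \subsetneq A$ or $A \subsetneq A'$, by \eqref{eq:cover} and (Y2) for $\Sigma'$. In the latter case $A' \in \calA$ by Lemma~\ref{lem:A} (2), and $A'$ would have been treated before $A$. So $u \in A'$ implies $A' \subsetneq A$.
\end{itemize}
Hence \eqref{eq:lin} gives, for every $b \in C$,
$$\calO(D_b)|_Z \cong \calO(D_A)|_Z \otimes H, \qquad H=\calO\Big(\sum_{u \in A' \subsetneq A}D_{A'}\Big)\Big|_Z.$$
On the other hand, a ray $A'$ of $\Sigma'$ which is adjacent to $A$ and satisfies $A \cup A'=U'$ contains $I$ by \eqref{eq:cover}, and so it contains $u$. With (Y2) for $\Sigma'$, this shows that
$$H'_A=\calO\Big(\sum_{u \in A' \subsetneq A}D'_{A'}\Big)\Big|_{D'_A}.$$
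No proper subset $A'$ of $A$ has been treated yet, so $D'_{A'}$ pulls back to $D_{A'}$. Therefore $H$ is the pull-back of $H'_A$ under $Z \to D'_A$. It is small and globally generated by (Y3) for $\Sigma'$, and Proposition~\ref{prop:blowup} applies.

\medskip\noindent
\underline{Stage 3: adding the tight subsets of $C$.} Order the tight sets $B \subset C$ with $|B| \geq 2$ by non-increasing size. For each $B$ in turn, we blow up the stratum of the cone $\langle B \rangle$. This creates the ray $B$.

At any moment, let $\calB$ be the set of rays contained in $C$. By Lemma~\ref{lem:basic} (1) and our choice of order, the union of two intersecting members of $\calB$ is in $\calB$; that is, $\calB$ is a building set. So we can use the standard description of these star subdivisions (\cite{FY}; see also \cite[Section 7]{Pos}). The cones are obtained from those of Stage 2 by replacing the part $\langle C_0 \rangle$ with a \textit{nested set} consisting of subsets of $C_0$. Here a subset of $\calB$ is nested if any two of its members are comparable or disjoint, and no union of two or more pairwise disjoint members lies in $\calB$.

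Let $B$ be the next set to be treated. No earlier set of this stage is contained in $B$, so $\langle B \rangle$ is a cone. Let $Z$ be its stratum, and let $T \notin \langle B \rangle$ be a ray such that $D_T$ meets $Z$. We claim that $B \subset T$ or $B \cap T=\emptyset$. This is clear if $T \not\subset C$, since then $T$ contains $C$ or is disjoint from it. Suppose that $T \subset C$ meets $B$ and does not contain it. Then $T$ was created earlier in this stage. The set $T \cup B$ is tight and larger than $T$, so it lies in $\calB$. But it is the disjoint union of $T$ and some members of $\langle B \rangle$, contrary to nestedness.

By the claim and \eqref{eq:lin}, the bundles $\calO(D_b)|_Z$ for $b \in B$ are isomorphic to each other. Hence Proposition~\ref{prop:blowup} applies with $H=\calO_Z$.

\medskip

Let $\Sigma$, $Y$ and $\calU$ be the final fan, variety and regular aisle. By Lemma~\ref{lem:A} (1), the rays of $\Sigma$ are exactly the tight sets. We say that the rays $A$ and $A \cup C$ lie \textit{over} $A \in \calB'$. For a function $\varphi'$ on $\calB'$, extended by $\varphi'(\emptyset)=0$ and $\varphi'(U')=1$, we have
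\begin{equation}\label{eq:pull}
\text{the pull-back of $L'(\varphi')$ to $Y$ is $L(\varphi)$, where $\varphi(T)=\varphi'(T \cap U')$.}
\end{equation}
In particular, $L'_N$ pulls back to $L_N$ for $\emptyset \neq N \subset U'$.

\subsection{Proofs of Theorems~\ref{thm:tower} and \ref{main2}}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
It remains to verify (Y1)--(Y4) for the fan and the aisle just constructed.

\medskip\noindent
\underline{(Y1)}: We show that $N$ is linear for $N \in \calN$ and also for $N=K$. Fix a maximal cone $\sigma$ of $\Sigma$, lying over a maximal cone $\tau$ of $\Sigma'$. By Lemma~\ref{lem:min} (1), there are three cases.

If $N \subset U'$, then $N \in \calN'$, and an element of $N$ which works for $\tau$ also works for $\sigma$.

Let $N \subset C$. Then $N$ is tight by Lemma~\ref{lem:min} (2). The rays of $\sigma$ which meet $N$ without containing it belong to a nested set. Suppose that they cover $N$. Then the maximal ones among them are pairwise disjoint, and there are at least two of them. Their union contains $N$, and it is tight by repeated use of Lemma~\ref{lem:basic} (1). This contradicts nestedness.

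Finally, let $C \subsetneq N$, so that $N \setminus C \in \calN'$. If every ray of $\sigma$ containing $N \setminus C$ contains $N$, then an element of $N \setminus C$ which works for $\tau$ also works for $\sigma$. Otherwise $\sigma$ has a ray $T$ with $N \setminus C \subset T \subset U'$. Then either $T=U'$, or $T=A$ with $I \not\subset A$. In the latter case $N \neq K$, and $A \in \calA$ by Lemma~\ref{lem:A} (2). Thus $\sigma$ arises from a cone of type ($\alpha$) or ($\beta$), which omits some $b \in C$. Every ray of $\sigma$ containing $b$ has the form $A' \cup C$, where $I \subset A'$ or $T \subset A'$. All these rays contain $N$, so $b$ works for $\sigma$.

\medskip\noindent
\underline{(Y2)}: Let $S$ and $T$ be adjacent. The assertion is clear if one of them is $U'$ or is contained in $C$. So let them lie over $A$ and $A'$, respectively. These are adjacent in $\Sigma'$, and we may assume that $A \neq A'$. We use (Y2) for $\Sigma'$.

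If $A \cup A'=U'$, then $A$ or $A'$ contains $I$ by \eqref{eq:cover}. The ray over it contains $C$, so $S \cup T=U$.

If $A \cap A'=\emptyset$, then $S$ and $T$ do not both contain $C$. Indeed, otherwise each of $A$ and $A'$ would contain $I$ or lie in $\calA$, and they would intersect by Lemma~\ref{lem:A} (3) and \eqref{eq:chain}. So $S \cap T=\emptyset$.

If $A \subsetneq A'$, then $S \subset T$ unless $S=A \cup C$ and $T=A'$. In that case $I \not\subset A'$, so $A \in \calA$, and $A' \in \calA$ by Lemma~\ref{lem:A} (2). But no cone of type ($\alpha$), ($\beta$) or ($\gamma$) contains both $A \cup C$ and $A'$.

\medskip\noindent
\underline{(Y3)}: There are four kinds of rays $S$. In each case, $T$ denotes a ray adjacent to $S$. Note that $T \neq U \setminus S$, since $\eb_{U \setminus S}=-\eb_S$.

(i) If $S=\{b\}$ with $b \in C$, then $\lambda_S(T)=[b \in T]$, so $H_S$ is trivial.

(ii) Let $S=U'$. Then $\lambda_S(T)=1$ if and only if $T=U'$ or $C \subsetneq T$. The ray $U'$ occurs only in cones of type ($\alpha$), so this means that $I \subset T$. Hence $H_S=L_I|_{D_S}$, which is a pull-back of $L'_I$.

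(iii) Let $S=\widehat{A}$ and put $T'=T \cap U'$. We claim that $\lambda_S(T)=[\,A \subset T' \text{ or } A \cup T'=U'\,]$. If the left-hand side is $1$, then so is the right-hand side. The converse is clear for $T=U'$, so let $T' \in \calB'$. If $A \subset T'$, then either $S=A$, or $I \subset T'$ and thus $C \subset T$; in both cases $S \subset T$. If $A \cup T'=U'$, then $A$ or $T'$ contains $I$ by \eqref{eq:cover}, and so $S \cup T=U$. By the claim and \eqref{eq:pull}, $H_S$ is the pull-back of $H'_A$ under $D_S \to D'_A$.

(iv) Let $S$ be created by a blow-up in Stage 2 or 3, with exceptional divisor $E$. Choose $b \in S \cap C$, and let $\wD_b$ be the divisor of $\{b\}$ immediately after this blow-up. The bundle $\calO(\wD_b)|_E$ is small by (R4), and it is globally generated by Proposition~\ref{prop:blowup}. We show that its pull-back to $D_S$ is $H_S$.

The pull-back of $\wD_b$ to $Y$ is the sum of $D_b$ and the divisors of all rays containing $b$ which are created after $S$. The rays containing $b$ but not $K$ are exactly $\{b\}$ and the created rays containing $b$, and they are created in order of non-increasing size. Since $K$ is linear and $K \not\subset S$, the equality $S \cup T=U$ forces $K \subset T$ by \eqref{eq:cover}. Using (Y2), we conclude that the coefficient of $D_T$ in the pull-back of $\wD_b$ is $[b \in T \subsetneq S]$. For the same reasons,
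$$[b \in T]-\lambda_S(T)=[b \in T \subsetneq S].$$
This proves the assertion.

In each of the four cases, $H_S$ is small and globally generated.

\medskip\noindent
\underline{(Y4)}: If $N \in \calW$ is contained in $U'$, then $L_N$ is the pull-back of the small bundle $L'_N$. All other members of $\calW$ are contained in $K$. For $b \in C$, the pull-back to $Y$ of the divisor $D_b$ of $Y_0$ is the sum of the $D_T$ with $b \in T$ and $K \not\subset T$. Hence $L_K$ is the pull-back of $\calO(1)$, and it is small. Since $K$ is linear, Lemma~\ref{lem:subset} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Proposition~\ref{prop:Gor}, we can apply Theorem~\ref{thm:tower} to $(U,\calW,\calW)$, where $\calW$ is the multiset of the $N_w$. Put $L_w=L_{N_w}$. Then (1) holds by construction, and (2) follows from (Y1). Each $L_w$ is small by (Y4), so (3) follows from Proposition~\ref{prop:regular} (3).
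\end{proof}

\section{NCCRs of Gorenstein edge rings of bipartite graphs}\label{sec:NCCR}

\subsection{Proof of Theorem~\ref{main1}}
We first construct the resolution and its tilting bundle for a $2$-connected graph. Let $Y$, $L_w$ and $\calT$ be as in Theorem~\ref{main2}, and let $p : X \to Y$ be the total space of $\bigoplus_{w \in W}L_w^{-1}$. This is a smooth toric variety with $p_*\calO_X=\bigoplus_\ab L^\ab$.

The space $H^0(Y,L^\ab)$ has a basis indexed by the lattice points of $\sum_w a_w\Delta_{N_w}$. These are the lattice points of $\sigma_G$ whose $W$-coordinates equal $\ab$. Therefore
$$H^0(X,\calO_X)=\kk[\sigma_G \cap \ZZ_G]=\kk[G].$$
The induced morphism $\pi : X \to \Spec\kk[G]$ is an isomorphism on the dense tori. It is projective, because the $L_w$ are globally generated.

The invariant prime divisors of $X$ are the zero loci of the $|W|$ fiber coordinates and the divisors $p^{-1}(D_S)$ with $S$ tight. The orders of vanishing of the monomial with exponent $\xb \in \ZZ_G$ along them are $x_w$ and $\phi_S(\xb)$, respectively. All these forms define facets of $\sigma_G$, by (F1), (F2) and Lemma~\ref{lem:basic} (2). Hence $\pi$ contracts no divisor. All of them take the value $1$ at $(1,\ldots,1)$, so $\omega_X \cong \calO_X$. Thus $\pi$ is a crepant resolution.

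Put $\calE=p^*\calT$. It generates $\Db(X)$, because $p$ is affine. Moreover, by Theorem~\ref{main2} (3),
$$\Ext^i_X(\calE,\calE)=\bigoplus_{\ab \in \ZZ_{\geq 0}^W}\Ext^i_Y(\calT,\calT \otimes L^\ab)=0 \qquad (i>0).$$
So $\calE$ is a tilting bundle on $X$.

\medskip

Now let $G$ be any bipartite graph such that $R=\kk[G]$ is Gorenstein. The defining ideal of $R$ is generated by the binomials of the cycles of $G$ (see \cite{Villa}). Hence $R$ is the tensor product of the edge rings of the blocks of $G$, and all of these are Gorenstein. A block is either $2$-connected or a single edge, and in the latter case its edge ring is a polynomial ring. Take the product of the resolutions of the factors and the external tensor product of their tilting bundles. We obtain a projective resolution $\pi : X \to \Spec R$ which contracts no divisor, satisfies $\omega_X \cong \calO_X$, and carries a tilting bundle $\calE$.

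The rest is standard (cf. \cite[Section 3.2]{VdB0}). Put $\Lambda=\End_X(\calE)$ and $M=H^0(X,\calE)$. Since $X$ is smooth and $\calE$ is tilting, $\Lambda$ has finite global dimension and is derived equivalent to $X$ (\cite[Theorem 7.6]{HVdB}). The bundle $\calE^\vee \otimes \calE$ is self-dual, and $\mathbf{R}\pi_*(\calE^\vee \otimes \calE)=\Lambda$. So Grothendieck duality gives
$$\mathbf{R}\!\Hom_R(\Lambda,R) \cong \mathbf{R}\pi_*(\calE^\vee \otimes \calE \otimes \omega_X) \cong \Lambda.$$
Hence $\Lambda$ is a maximal Cohen--Macaulay $R$-module. Finally, $\pi$ is an isomorphism between open subsets whose complements have codimension at least two. Therefore $M$ is reflexive and $\Lambda \cong \End_R(M)$. This shows that $\Lambda$ is an NCCR of $R$. \qed

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{cor}]
It suffices to identify each ring with the edge ring of a bipartite graph.

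(1) Let $v$ lie on all odd cycles of $G$, and let $U_0$ and $W_0$ be the parts of a bipartition of $G \setminus v$. Replace $v$ by two vertices $w_0$ and $u_0$, joined to the neighbors of $v$ in $U_0$ and in $W_0$, respectively. This gives a bipartite graph $G'$. The substitution $t_{u_0},t_{w_0} \mapsto t_v$ maps $\kk[G']$ onto $\kk[G]$. For a monomial of $\kk[G']$, the difference of the exponents of $t_{u_0}$ and $t_{w_0}$ is determined by the other exponents. Hence this map is injective.

(2) The Rees algebra is generated by the variables $x_v$ and the monomials $x_vx_{v'}z$ for the edges $\{v,v'\}$. The substitution $x_v \mapsto t_vt_0$, $z \mapsto t_0^{-2}$ identifies it with the edge ring of the cone over the graph. The apex of this cone lies on all odd cycles, so (1) applies.

(3) Let the $j$-th ideal be generated by the $x_u$ with $u \in N_j \subset U$, and let $z_j$ be its Rees variable. The substitution $x_u \mapsto t_ut_{w_0}$, $z_j \mapsto t_{w_j}/t_{w_0}$ identifies the algebra with $\kk[G]$, where $N_{w_0}=U$ and $N_{w_j}=N_j$.
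\end{proof}

\begin{rem}\label{rem:converse}
For a $2$-connected bipartite graph $G$, the construction of $X$ uses only that $(U,\calW,\calW)$ is an admissible system. As $\pi$ contracts no divisor and $\omega_X \cong \calO_X$, this condition implies that $\kk[G]$ is Gorenstein. So the converse of Proposition~\ref{prop:Gor} holds, which is a reformulation of the criterion in \cite{OH06}. We also see that $\Cl(\kk[G]) \cong \Pic(Y)$ is free of rank $\theta-|U|+1$, where $\theta$ is the number of tight sets.
\end{rem}

\begin{ex}\label{ex:poset}
Let $\Pi$ be a poset with $n \geq 1$ elements. Let $G_\Pi$ be the bipartite graph with $U=\{0\} \sqcup \Pi$ whose neighborhoods are $U$ and the sets $\{0\} \cup \{b \in \Pi : b \preceq a\}$ for $a \in \Pi$. It is $2$-connected and has $2n+2$ vertices.

Condition (A1) holds, and the tight sets are the singletons in $\Pi$ and the sets $\{0\} \cup J$, where $J \neq \Pi$ is a poset ideal. Each neighborhood is tight or equal to $U$, so (A3) holds as well. By Remark~\ref{rem:converse}, $\kk[G_\Pi]$ is Gorenstein of dimension $2n+1$, and the rank of its class group is the number of nonempty poset ideals of $\Pi$. This rank can be as large as $2^n-1$. By Theorem~\ref{main1}, all these rings have NCCRs.
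\end{ex}

\end{document}
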